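# Deterministic Equivalents for Correlated MISO Broadcast Channels, Uniformly in the Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the resolvent of a sum of $n$ independent rank-one random matrices, each with its own covariance. Wagner, Couillet, Debbah and Slock found its deterministic equivalent for a fixed spectral parameter, bounded covariances, proportional dimensions and eight moments. We prove a non-asymptotic version for every positive definite regularization and every family of covariances. Under four moments, the normalized bias in trace norm is at most of order $n\delta(1+\log(1/\delta))$, where $\delta$ is a single affine invariant of the fixed-point equations. The constant depends only on the fourth moment, and the bound is sharp up to the logarithm. Two moments suffice for convergence. As an application, for well-conditioned correlation matrices, the known approximations of the signal-to-interference plus noise ratio (SINR) hold (i) for zero-forcing (ZF) with $M$ antennas and $K$ users as soon as $M-K\gg\log M$, and (ii) for regularized ZF (RZF) at full load, for signal-to-noise ratios $o(M^2/\log^2M)$.

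## I. Introduction

A transmitter with many antennas can serve many users at once by inverting, possibly with regularization, its estimate of the channel. The performance of such precoders is governed by the resolvent of a random Gram matrix. Users at different locations see different scatterers, so their channels have different covariance matrices, which need not commute or be invertible.

The basic result for this model is Theorem 1 of Wagner, Couillet, Debbah and Slock [1]. Let $x_k=\Psi_ky_k\in\mathbb C^N$, $k\le n$, be independent, where $y_k$ has i.i.d. centered entries of variance $1/N$ and eighth moment $O(N^{-4})$. Suppose that $\Theta_k=\Psi_k\Psi_k^H$ and $Q$ have bounded norms, that $S_N\succeq0$, and that all dimensions are of order $N$. Put

$$m(z)=\frac1N\operatorname{tr}Q\Big(\sum_kx_kx_k^H+S_N-zI\Big)^{-1},\qquad m^\circ(z)=\frac1N\operatorname{tr}QT(z),$$

$$T(z)=\Big(\frac1N\sum_k\frac{\Theta_k}{1+e_k(z)}+S_N-zI\Big)^{-1},\qquad e_k(z)=\frac1N\operatorname{tr}\Theta_kT(z).\tag{1}$$

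For each $N$, the system (1) has a unique solution in Stieltjes transforms of finite measures on $[0,\infty)$. The theorem states that $m(z)-m^\circ(z)\to0$ almost surely for each fixed $z\notin[0,\infty)$.

In precoding, $z=-\alpha$, where $\alpha$ is the regularization parameter. It is typically of the order of the inverse signal-to-noise ratio (SNR), and it vanishes for ZF. The estimates in [1] deteriorate as $\alpha\to0$, and ZF is reached there by assuming a lower bound on the smallest eigenvalue of the Gram matrix. We show that the scale-free error $\alpha(m-m^\circ)(-\alpha)$ can be controlled without a lower bound on $\alpha$ or on any eigenvalue.

### A. Related Literature

The theorem of [1] extends the results of [2], [3]. Its moment and independence conditions were relaxed in [4], [5], in the spirit of the quadratic-form conditions of [6], [7]. Spectral confinement for bounded covariances and proportional dimensions was proved in [8] for Gaussian vectors and in [9] under $4+\epsilon$ moments.

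The closest work, and the strongest quantitative result we know for this model, is the 2026 version of Louart's paper [10]. It gives finite-dimensional bounds for general covariances, uniformly for $z$ in a fixed compact subset of $\mathbb C\setminus[0,\infty)$. A small $\alpha$ can be reached by rescaling the covariances, at a polynomial cost. For distinct $\Theta_k\asymp I$, $n\asymp N$ and $1/N\le\alpha\le1$, the operator-norm comparison of [10] then bounds $N\alpha\,\mathbb E|(m-m^\circ)(-\alpha)|$ by $O(\alpha^{-3})$. This is informative for $\alpha\gg N^{-1/3}$. Theorem 1 below gives $O(1+\log\min(N,1/\alpha))$ for every $\alpha\in(0,1]$.

Small regularization has been treated under additional structure. For identically distributed vectors there are dimension-free equivalents for ridge regression [11], [12] and for random projections [13]. For matrices with independent entries there are local laws at the hard edge [14]–[16]. The local law of [17] allows dependent coordinates, with a common covariance and away from the origin. None of these covers arbitrary per-user covariances.

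Our proof borrows several ideas. Replacing samples one at a time by multiples of their covariance is the interpolation of Cheng and Montanari [11], and is a discrete relative of the method of characteristics [18]. The normalization (3) below is a regularized form of the doubly stochastic scaling of [19]. We also use the matrix Laplace transform method [20], [21]. The new ingredient is an $\ell^1$ contraction along the interpolation, combined with a random order of replacement. It takes the place of the usual stability analysis of the fixed-point equations.

### B. Contributions of the Present Work

- Theorem 1 bounds the error of the deterministic equivalent for all dimensions, covariances and positive definite regularizations, with absolute constants. Its rate under four moments is optimal up to one logarithm.
- Corollary 1 contains [1, Theorem 1] and needs only two moments. Under the hypotheses of [1], it allows $z\to0$ nontangentially as long as $N|z|\to\infty$, and this range is optimal. For several classes of covariances, including rank-deficient ones, it imposes no lower bound on $|z|$.
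- Corollary 2 treats $\alpha=0$, with no assumption on the smallest eigenvalue or the load.
- Theorem 2 extends the SINR approximations of [1] to growing SNR and almost full load, with vanishing relative error.

Our rates concern negative $z$. For complex $z$ we prove convergence without a rate, and we prove no local law along the positive axis.

Section II describes the model, Section III treats the resolvent, Section IV treats the SINR, and Section V concludes. The two theorems are proved in Appendices I and II, using lemmas from Appendix III.

*Notation:* The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the spectral (or Euclidean), Frobenius and trace norms, and $\preceq$ is the positive semidefinite order. For Hermitian $A$, $(A-\theta)_+$ is the positive part of $A-\theta I$. We put $[n]=\{1,\dots,n\}$. In Theorem 1, Corollary 2 and Appendix I, the symbols $\lesssim$ and $O(\cdot)$ hide absolute constants only. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

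## II. System Model

### A. Random Matrix Model

Let $x_1,\dots,x_n\in\mathbb C^N$ be independent, not necessarily centered, with $R_k=\mathbb Ex_kx_k^H$. For a deterministic $S\succ0$, define

$$G=\Big(S+\sum_kx_kx_k^H\Big)^{-1},\quad T=\Big(S+\sum_kt_kR_k\Big)^{-1},\quad t_k=\frac1{1+e_k},\quad e_k=\operatorname{tr}R_kT.\tag{2}$$

By Lemma 1, there is a unique positive solution $t_k=t_k(S)$. The choice $R_k=\Theta_k/N$, $S=S_N+\alpha I$ gives (1) at $z=-\alpha$. We use one of two conditions, in which $\kappa\ge1$ and $0<\omega\le1$.

**Assumption 1.** For every $k$ and every Hermitian $B$,
$$\mathbb E|x_k^HBx_k-\operatorname{tr}R_kB|^2\le\kappa\,\|R_k^{1/2}BR_k^{1/2}\|_F^2.$$

**Assumption 2.** For every $k$ and every $B\succeq0$,
$$\mathbb E|x_k^HBx_k-\operatorname{tr}R_kB|\le\omega\operatorname{tr}R_kB+\kappa\,\|R_k^{1/2}BR_k^{1/2}\|.$$

*Remark 1.* Both conditions are preserved by deterministic linear maps. For linear images of independent standardized entries, Assumption 1 follows from bounded fourth moments. Assumption 2, with $\omega$ arbitrarily small, follows from uniform integrability of the squares. See Lemma 2.

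### B. Transmission and Channel Model

We use the downlink model of [1], with $M$ antennas and $K$ users. The channel of user $k$ and its estimate are

$$h_k=\sqrt M\,\Theta_k^{1/2}z_k,\qquad \hat h_k=\sqrt M\,\Theta_k^{1/2}\Big(\sqrt{1-\tau_k^2}\,z_k+\tau_kq_k\Big),\qquad \tau_k\in[0,1].$$

All entries of the $z_k$ and $q_k$ are independent and centered, with variance $1/M$. In (2), take $N=M$, $n=K$, $x_k=\hat h_k/\sqrt M$ and $S=\alpha I$. With powers $p_j>0$ and SNR $\rho>0$, the SINR of user $k$ under RZF is

$$\gamma_k=\frac{p_k|h^HGx_k|^2}{\sum_{j\ne k}p_j|h^HGx_j|^2+\Psi/\rho},\qquad h=\frac{h_k}{\sqrt M},\qquad \Psi=\frac1M\sum_jp_j\|Gx_j\|^2.\tag{4}$$

When the $\hat h_j$ are linearly independent, the SINR under ZF ($\alpha=0$) is the limit of (4) as $\alpha\downarrow0$. Otherwise we set it to zero.

## III. A Uniform Deterministic Equivalent of the Resolvent

The error is expressed through the matrices $A_0=T^{1/2}ST^{1/2}$ and $A_k=t_kT^{1/2}R_kT^{1/2}$, $k\in[n]$. By (2),

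$$A_0+\sum_{k=1}^nA_k=I,\qquad \operatorname{tr}A_k=1-t_k.\tag{3}$$

Let $\delta=\delta(S)$ be the **mean of the $n$ largest among the $nN$ eigenvalues of $A_1,\dots,A_n$**. Thus $\delta\le\max_{k\in[n]}\|A_k\|\le1$. Only these $n$ eigenvalues can exceed $\delta$, so

$$\sum_{k=1}^n\operatorname{tr}(A_k-\delta)_+\le n\delta.\tag{5}$$

Set
$$\eta=\lambda_{\min}(A_0),\qquad \ell=1+\log\frac1{\max(\delta,\eta)},\qquad \varepsilon=\kappa\,n\,\delta\,\ell .$$

**Theorem 1.** *Let $N$, $n$, $R_1,\dots,R_n$ and $S\succ0$ be arbitrary, and put $D=S^{1/2}(G-T)S^{1/2}$.*

*(i) Under Assumption 1, for every deterministic $Q\in\mathbb C^{N\times N}$,*
$$\|\mathbb ED\|_1\lesssim\varepsilon,\qquad \mathbb E|\operatorname{tr}QD|\lesssim\|Q\|(\varepsilon+\sqrt\varepsilon).$$

*(ii) Under Assumption 2,*
$$\|\mathbb ED\|_1\lesssim\varepsilon+n(\omega+\sqrt\delta).$$

*Proof:* See Appendix I. ∎

### A. The Size of $\delta$

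The parameter $\delta$ can often be bounded without solving (2).

**Proposition 1.**

*(a) One always has $\delta\le\max_k\|S^{-1/2}R_kS^{-1/2}\|$.*

*(b) If for each $k$ at least $d$ indices $j$ satisfy $R_k/L\preceq R_j\preceq LR_k$, where $L\ge1$, then $\delta\le L^2/d$ for every $S$.*

*(c) If each $R_k$ has condition number at most $L$, then $\delta(\alpha I)\le L^2/N$ for every $\alpha>0$, whatever $n$ and the gains $\|R_k\|$.*

*(d) If $\operatorname{tr}R_k=1$ for all $k$ and $\sum_kR_k=(n/N)I$, then $\delta(\alpha I)\le\max_k\|R_k\|$ for every $\alpha>0$.*

*Proof:* (a) Use $t_k\le1$ and $T\preceq S^{-1}$.

(b) For such $j$ we have $e_j\le Le_k$, hence $t_j\ge t_k/L$ and $A_j\succeq A_k/L^2$. Sum over $j$ and use (3).

(c) The matrix $T^{-1}$ is a sum of positive matrices of condition number at most $L$, so it has the same property. Thus $A_k$ has condition number at most $L^2$ and trace at most one.

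(d) The iteration in Lemma 1 keeps all $t_k$ equal. Hence $T$ is scalar and $A_k=(1-t_k)R_k$. ∎

### B. Vanishing Regularization

**Corollary 1.** *In (1), let the entries of the $\sqrt Ny_k$ be independent, centered and of unit variance, with uniformly integrable squared moduli. Let $n=O(N)$ and $\|Q\|=O(1)$, and let the $\Psi_k$ and $S_N\succeq0$ be arbitrary. If $\alpha_N>0$ and $\delta(S_N+\alpha_NI)\to0$, then almost surely*
$$\alpha_N\big(m(\alpha_Nw)-m^\circ(\alpha_Nw)\big)\to0,$$
*locally uniformly in $w\in\mathbb C\setminus[0,\infty)$. The condition on $\delta$ holds in particular if $\max_k\|\Theta_k\|=o(N\alpha_N)$.*

*Proof:* Fix $w\in[-2,-1]$ and put $S=S_N-w\alpha_NI$. By Lemma 1, $\delta(S)\le2\delta(S_N+\alpha_NI)\to0$. The quantity of interest is $N^{-1}\operatorname{tr}Q'D$, where $Q'=\alpha_NS^{-1/2}QS^{-1/2}$ has norm at most $\|Q\|$. By Theorem 1(ii) and Lemma 2, its mean is $O(\omega)+o(1)$ for every fixed $\omega$. So the mean tends to zero.

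Removing one $x_k$ changes $S^{1/2}GS^{1/2}$ by a matrix of rank and norm at most one. McDiarmid's inequality therefore bounds the probability of a fixed deviation from the mean by $4\exp(-cN^2/n)$. By the Borel–Cantelli lemma, almost surely there is convergence at all rational $w\in[-2,-1]$.

For $z\notin[0,\infty)$, let $\varphi=\arg(-z)\in(-\pi,\pi)$. Since $e_k(z)$ is a Stieltjes transform, $1/(1+e_k(z))$ lies in the convex cone generated by $1$ and $-z$. The Hermitian part of $\exp(-\mathrm i\varphi/2)T(z)^{-1}$ is thus at least $|z|\cos(\varphi/2)I$. Hence $\|zT(z)\|\le1/\cos(\varphi/2)$, and the random resolvent obeys the same bound. Vitali's theorem extends the convergence to all $w$. The last assertion is Proposition 1(a). ∎

Taking $\alpha_N=1$ recovers the convergence in [1, Theorem 1]. In cases (b)–(d) of Proposition 1, the bound on $\delta$ does not involve $\alpha$, and we can pass to $\alpha=0$.

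**Corollary 2.** *Let $S=\alpha I$, and let $\Pi$ be the orthogonal projector onto $\{x_1,\dots,x_n\}^\perp$. The limit $\underline T=\lim_{\alpha\downarrow0}\alpha T$ always exists. If Assumption 1 holds and $\delta(\alpha I)\le\bar\delta\le1$ for all $\alpha>0$, then*
$$\|\mathbb E\Pi-\underline T\|_1\le\sup_{\alpha>0}\alpha\|\mathbb EG-T\|_1\lesssim\kappa n\bar\delta\big(1+\log(1/\bar\delta)\big).$$

*Proof:* By Lemma 1, $t_k/\alpha$ is nonincreasing in $\alpha$. Hence $\alpha T=(I+\sum_k(t_k/\alpha)R_k)^{-1}$ is monotone and has a limit. Also $\alpha G\to\Pi$ boundedly. Apply Theorem 1(i), noting that $x(1+\log(1/x))$ increases on $(0,1]$. ∎

For well-conditioned covariances with arbitrary gains and $n=O(N)$, this bound is $O(\kappa\log N)$. It includes the critical case $n=N$ and discrete entries.

### C. Sharpness

*Remark 2 (the range).* Take $n=N$, $S_N=0$ and $Q=I$. Let $\Psi_k$ be the $k$th coordinate projector, and let $y_k$ have entries $\pm N^{-1/2}$. At $\alpha=s/N$,
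$$\alpha m(-\alpha)=\frac s{s+1},\qquad \alpha m^\circ(-\alpha)=\frac s{s+t},$$
where $t<1$ depends only on $s$. So, under the hypotheses of [1] alone, the condition $N\alpha_N\to\infty$ cannot be relaxed to $\alpha_N\asymp1/N$.

*Remark 3 (the rate).* Let $d$ be an integer, $4\le b\le d$, $N=nd$ and $S=I$. Let $x_k$ be supported on the $k$th block of $d$ coordinates, where it equals $\sqrt{\varrho_k/d}$ times a vector of independent signs. Here $\varrho_k=1\pm\sqrt{b/d}$ with equal probabilities, independently of the signs. Conditioning on $\varrho_k$ shows that Assumption 1 holds with $\kappa=b+4$.

All $t_k$ equal some $t$, and $e_k=1/(1+t/d)\ge1-1/d$. Hence $t\le\frac12+\frac1{3d}$, $\delta\le1/d$ and $\eta\ge1/2$. It follows that
$$\operatorname{tr}\mathbb ED=n\Big(\frac2{4-b/d}-t\Big)\ge\frac nd\Big(\frac b8-\frac13\Big)\ge\frac{\kappa n\delta}{48}.$$
Here $\ell\le1+\log2$, so the first bound of Theorem 1(i) is attained up to an absolute constant, jointly in $\kappa$, $n$ and $\delta$. We do not know whether the factor $\ell$ is needed when $\eta$ is small.

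## IV. The SINR at High SNR and Full Load

The approximation of (4) in [1, Theorem 2] can be written as

$$\gamma_k^\circ=\frac{p_k(1-\tau_k^2)(1-t_k)^2}{\Upsilon_k^\circ\big(\tau_k^2+(1-\tau_k^2)t_k^2\big)+\Psi^\circ/\rho},\tag{6}$$

$$\Psi^\circ=\frac1M\sum_jp_j\,\partial_st_j(\alpha I+sI)\big|_{s=0},\qquad \Upsilon_k^\circ=\frac1M\sum_{j\ne k}p_j\,\partial_st_j(\alpha I+s\Theta_k)\big|_{s=0}.$$

For $\alpha=0$, $\gamma_k^\circ$ denotes the limit as $\alpha\downarrow0$, which is the ZF approximation of [1, Theorem 3].

**Theorem 2.** *Fix $L\ge1$, and let all other parameters, including $k$, $\alpha$ and $\rho$, depend on $M$. Assume that the entries of $\sqrt Mz_j$ and $\sqrt Mq_j$ have fourth moments at most $L$, and that*
$$I/L\preceq\Theta_j\preceq LI\ \ \forall j,\quad M/L\le K\le M,\quad 0\le\alpha\le L,\quad \max_jp_j\le L\min_jp_j,\quad \tau_k^2\le1-1/L.$$
*If*
$$\frac{M-K+M\sqrt\alpha}{\log M}\to\infty,\tag{7}$$
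*then $\gamma_k/\gamma_k^\circ\to1$ in probability.*

*Proof:* See Appendix II. ∎

For ZF, (7) reads $M-K\gg\log M$, whereas [1] needs $M-K$ of order $M$. For $K=M$ and $\alpha=1/\rho$, it reads $\rho\ll M^2/\log^2M$, whereas [1] keeps $\rho$ fixed. No assumption is made on the spectrum of the random Gram matrix. In exchange, the $\Theta_j$ are bounded below and the convergence is in probability.

*Remark 4.* Condition (7) is sharp up to the logarithm. Take ZF with complex Gaussian channels, $\Theta_j=I$, $\tau_j=0$, equal powers and $M-K\ge1$ fixed. Then $\gamma_k^\circ=\rho(M-K)/K$ and $\gamma_k\le\rho\lambda$, where $\lambda$ is the smallest eigenvalue of $(h_i^Hh_j)_{i,j}$. The hard-edge limit law of $M\lambda$ charges every neighborhood of zero [22]. So $\gamma_k/\gamma_k^\circ$ does not tend to one.

## V. Conclusion

The accuracy of the deterministic equivalent for per-user correlation is controlled by the eigenvalues of the normalized covariances $A_k$. The regularization, the channel gains and the aspect ratio enter only through these matrices and $A_0$. This gives a nearly optimal error bound down to zero regularization, and it justifies the large system SINR formulas at high SNR and almost full load. Removing the logarithm from Theorem 1 and from (7) remains open.

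## Appendix I. Proof of Theorem 1

We pass from $T$ to $G$ by replacing the terms $t_kR_k$ by $x_kx_k^H$, one at a time. For $U\subset[n]$ and $j\in U$, put

$$G_U=\Big(S+\sum_{i\in U}t_iR_i+\sum_{i\notin U}x_ix_i^H\Big)^{-1},\qquad A_{U,j}=t_jG_U^{1/2}R_jG_U^{1/2},\qquad \xi_{U,j}=t_j+\operatorname{tr}A_{U,j}-1.$$

Then $G_{[n]}=T$, $G_\emptyset=G$, $\xi_{[n],j}=0$ and $\sum_{j\in U}A_{U,j}\prec I$. We call $\xi_{U,j}$ the *defect* of $j$.

Parts A and B show that replacing $k$ distributes its defect among the other defects and the error $D$, without increasing the total, up to a small cost. Part C shows that the cost stays small when the order is random. Part D sums the costs. We assume $\delta>0$, since otherwise every $x_k$ vanishes.

### A. A Rank-One Decomposition

**Proposition 2.** *Let $0\preceq A\prec I$, $0<t\le1$, $a=\operatorname{tr}A$ and $\xi=t+a-1$. Let $v$ be a random vector with $\mathbb Evv^H=\tilde A:=A(I-A)^{-1}$, and put*
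$$P=\frac{vv^H}{t+\|v\|^2},\qquad Y=A-P.$$
*Suppose that $v$ satisfies Assumption 1 or 2. Then $Y=Y'+Z$, where $Y'$ and $Z$ are Hermitian, $\mathbb EZ=0$, $Z=0$ if $\|A\|>1/2$, and the following holds.*

*(i) Under Assumption 1, $\mathbb E\|Y'\|_1\le|\xi|+O(\kappa\operatorname{tr}A^2)$. For Hermitian $B$, $\mathbb E(\operatorname{tr}BZ)^2\lesssim\kappa\|B\|^2\operatorname{tr}A^2$. For $B\succeq0$,*
$$\|\operatorname{tr}BZ\|_{L^2}\lesssim\sqrt\kappa\,\mathcal N(B),\qquad \mathcal N(B):=\|B^{1/2}AB^{1/2}\|_F+\frac{\|A\|_F}a\operatorname{tr}BA.$$

*(ii) Under Assumption 2, $\mathbb E\|Y'\|_1\le|\xi|+O(\omega a+\kappa\|A\|+\operatorname{tr}A^2)$. For $B\succeq0$,*
$$\mathbb E(\operatorname{tr}BZ)^2\le2\|B\|\operatorname{tr}BA,\qquad \mathbb E|\operatorname{tr}BZ|\le4\operatorname{tr}BA.$$

*Proof:* If $A=0$, then $Y=0$, and we read $\mathcal N$ as zero. Note that $\|P\|_1\le1$. If $\|A\|>1/2$, take $Z=0$ and use
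$$\|Y\|_1\le a+1\le|\xi|+2\le|\xi|+8\operatorname{tr}A^2.$$

Now let $\|A\|\le1/2$. Put $\mu=t+\operatorname{tr}\tilde A$ and $\zeta=\|v\|^2-\operatorname{tr}\tilde A$. Then $\mathbb E\zeta=0$, $vv^H=(\mu+\zeta)P$, and
$$A\preceq\tilde A\preceq2A,\qquad \|\tilde A-A\|_1\le2\operatorname{tr}A^2,\qquad |\mu-1|\le|\xi|+2\operatorname{tr}A^2.\tag{8}$$

(i) Let $\sigma^2=\kappa\operatorname{tr}\tilde A^2\le4\kappa\operatorname{tr}A^2$, so that $\mathbb E\zeta^2\le\sigma^2$. By (8), both bounds on $Z$ follow once we show that, for Hermitian $B$,
$$\|\operatorname{tr}BZ\|_{L^2}\le4\sqrt\kappa\Big(\|\tilde A^{1/2}B\tilde A^{1/2}\|_F+\frac{\|\tilde A\|_F}{\operatorname{tr}\tilde A}|\operatorname{tr}B\tilde A|\Big).\tag{9}$$

*Case $\mu<1/2$.* Take $Z=\tilde A-vv^H$, for which (9) follows from Assumption 1. Then $Y'=A-\tilde A+(\mu-1+\zeta)P$. Moreover,
$$|\mu-1+\zeta|\le1-\mu-\zeta+2(\zeta-\tfrac12)_+\le1-\mu-\zeta+\zeta^2.$$
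The right side has mean at most $|\mu-1|+\sigma^2$. With (8), this bounds $\mathbb E\|Y'\|_1$.

*Case $\mu\ge1/2$.* Write $P=P_1+P_2$ with $P_1=P\,1_{\{\zeta\ge-\mu/2\}}$, and take $Z=\mathbb EP_1-P_1$. Then $Y'=A-\mathbb EP+\mathbb EP_2-P_2$. Chebyshev's inequality gives $\mathbb E\|P_2\|_1\le16\sigma^2$. Next,
$$P=\frac{vv^H}\mu-\frac{\zeta vv^H}{\mu^2}+\frac{\zeta^2P}{\mu^2}.$$
For Hermitian $B$ with $\|B\|\le1$, Cauchy–Schwarz gives $|\mathbb E\zeta(v^HBv-\operatorname{tr}B\tilde A)|\le\sigma^2$. By duality, $\|\mathbb E\zeta vv^H\|_1\le\sigma^2$, and so $\|\mathbb EP-\tilde A/\mu\|_1\le8\sigma^2$. Since $\operatorname{tr}\tilde A\le\mu$, we also have $\|\tilde A-\tilde A/\mu\|_1\le|\mu-1|$. With (8), this bounds $\mathbb E\|Y'\|_1$.

Both on the event $\{\zeta\ge-\mu/2\}$ and on its complement,
$$\Big|\operatorname{tr}BP_1-\frac{\operatorname{tr}B\tilde A}\mu\Big|\le\frac2\mu|v^HBv-\operatorname{tr}B\tilde A|+\frac{2|\zeta|}{\mu^2}|\operatorname{tr}B\tilde A|.$$
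The $L^2$ norm of the left side bounds that of $\operatorname{tr}BZ$. Since $\mu\ge1/2$ and $\mu^2\ge\frac12\operatorname{tr}\tilde A$, we obtain (9).

(ii) Let $W=vv^H/\max(1,\mu+\zeta)$ and $Z=\mathbb EW-W$. The bounds on $Z$ follow from $\operatorname{tr}W\le1$ and $\mathbb EW\preceq2A$. We have
$$Y'=(A-\tilde A)+\mathbb E(vv^H-W)-(P-W).$$
As $\|v\|^2\le\mu+\zeta$,
$$\|vv^H-W\|_1\le(\mu+\zeta-1)_+,\qquad \|P-W\|_1\le(1-\mu-\zeta)_+.$$
Thus $\mathbb E\|Y'\|_1\le2\operatorname{tr}A^2+|\mu-1|+\mathbb E|\zeta|$. Finally, $\mathbb E|\zeta|\le2\omega a+2\kappa\|A\|$. ∎

### B. Contraction Under One Replacement

For a threshold $\theta>0$, define
$$(h,\lambda)=\begin{cases}(\theta,\ \kappa\theta)&\text{under Assumption 1},\\ (\sqrt\theta,\ \kappa\theta+\sqrt\theta+\omega)&\text{under Assumption 2}.\end{cases}\tag{10}$$
We measure defects with $\Phi_h(y)=\sqrt{y^2+h^2}$. Put $A_{U,j}^\sharp=(A_{U,j}-\theta)_+$ and $\Gamma_U=\sum_{j\in U}A_{U,j}^\sharp$. The cost of replacing $k\in U$ is
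$$c_{U,k}=\lambda(1+\operatorname{tr}A_{U,k})+\kappa\big(\operatorname{tr}A_{U,k}^\sharp+\operatorname{tr}A_{U,k}\Gamma_U\big).$$

**Proposition 3.** *Fix $k\in U$ and $(x_i)_{i\notin U}$. Let $U'=U\setminus\{k\}$, and let $\mathbb E_k$ denote expectation over $x_k$. Then $S^{1/2}(G_{U'}-G_U)S^{1/2}=\Delta'+\Delta''$, where $\mathbb E_k\Delta''=0$ and*
$$\mathbb E_k\Big[\|\Delta'\|_1+\sum_{j\in U'}\Phi_h(\xi_{U',j})\Big]\le\sum_{j\in U}\Phi_h(\xi_{U,j})+O(c_{U,k}).\tag{11}$$
*Under Assumption 1, also $\mathbb E_k(\operatorname{tr}Q\Delta'')^2\lesssim c_{U,k}$ for Hermitian $Q$ with $\|Q\|\le1$.*

*Proof:* Write $A=A_{U,k}$, $A^\sharp=A_{U,k}^\sharp$, $a=\operatorname{tr}A$ and $r=\operatorname{tr}A^\sharp$. Since $A\preceq I$,
$$\operatorname{tr}A^2\le\theta a+r,\qquad \|A\|\le\theta+r,\qquad \|A\|_F\le\sqrt{\theta a}+r.\tag{12}$$

Let $F=G_U^{1/2}(I-A)^{-1/2}$ and $v=\sqrt{t_k}F^Hx_k$. Then
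$$FF^H=(G_U^{-1}-t_kR_k)^{-1}=G_U+FAF^H,\qquad \mathbb E_kvv^H=A(I-A)^{-1}.$$
The Sherman–Morrison formula gives $G_{U'}-G_U=FYF^H$, with $Y$ as in Proposition 2 for $t=t_k$. Define
$$\Delta'=S^{1/2}FY'F^HS^{1/2},\qquad \Delta''=S^{1/2}FZF^HS^{1/2}.$$

Put $B_0=F^HSF$ and, for $j\in U'$,
$$B_j=t_jF^HR_jF=(I-A)^{-1/2}A_{U,j}(I-A)^{-1/2}.$$
These matrices are positive semidefinite, and
$$B_0+\sum_{j\in U'}B_j\preceq F^H(G_U^{-1}-t_kR_k)F=I,\qquad \xi_{U',j}=\xi_{U,j}+\operatorname{tr}B_jY.$$
In particular $\|S^{1/2}F\|\le1$, so the bound on $\operatorname{tr}Q\Delta''$ follows from Proposition 2(i) and (12). Splitting $Y'$ into its positive and negative parts gives the contraction
$$\|\Delta'\|_1+\sum_{j\in U'}|\operatorname{tr}B_jY'|\le\operatorname{tr}\Big[\Big(B_0+\sum_{j\in U'}B_j\Big)|Y'|\Big]\le\|Y'\|_1.\tag{13}$$

Let $\psi(y)=\min(|y|,y^2/h)$. Since $|\Phi_h'|\le1$ and $0\le\Phi_h''\le1/h$,
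$$\Phi_h(\xi+y+z)\le\Phi_h(\xi)+|y|+\Phi_h'(\xi)z+2\psi(z).$$
By (13) and $\mathbb E_kZ=0$, the left side of (11) is at most
$$\sum_{j\in U'}\Phi_h(\xi_{U,j})+\mathbb E_k\|Y'\|_1+2\sum_{j\in U'}\mathbb E_k\psi(\operatorname{tr}B_jZ).$$
Proposition 2 and (12) give $\mathbb E_k\|Y'\|_1\le\Phi_h(\xi_{U,k})+O(c_{U,k})$. It remains to bound the last sum by $O(c_{U,k})$. We may assume $0<\|A\|\le1/2$, since otherwise $Z=0$.

Split $B_j=B_j^\flat+B_j^\sharp$, with $B_j^\sharp=(I-A)^{-1/2}A_{U,j}^\sharp(I-A)^{-1/2}$. Both parts are positive semidefinite, and
$$\|B_j^\flat\|\le2\theta,\qquad \sum_jB_j^\flat\preceq I,\qquad \sum_j\operatorname{tr}B_j^\sharp A\le2\operatorname{tr}A\Gamma_U.\tag{14}$$
The function $\psi$ is 2-Lipschitz, so
$$\psi(y+y')\le y^2/h+2|y'|.\tag{15}$$

Under Assumption 2, apply (15) with $y=\operatorname{tr}B_j^\flat Z$ and $y'=\operatorname{tr}B_j^\sharp Z$. By Proposition 2(ii) and (14), the sum is $O(\theta a/h+\operatorname{tr}A\Gamma_U)=O(c_{U,k})$.

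Under Assumption 1, we use two bounds, valid for $B\succeq0$:
$$\mathcal N(B)\le2\operatorname{tr}BA,\qquad \mathcal N(B)\le2\sqrt{\theta\|B\|\operatorname{tr}BA}+\operatorname{tr}B\big(A^\sharp+\tfrac raA\big).$$
The first holds because the Frobenius norm of a positive semidefinite matrix is at most its trace. For the second, split $A=(A-A^\sharp)+A^\sharp$ in the first term of $\mathcal N(B)$. In the other term, use (12) and $\operatorname{tr}BA\le\|B\|a$. Applying the first bound to $B_j^\sharp$ and the second to $B_j^\flat$ gives
$$\|\operatorname{tr}B_jZ\|_{L^2}\lesssim\sqrt\kappa\,\theta\sqrt{\operatorname{tr}B_j^\flat A}+\sqrt\kappa\Big(\operatorname{tr}B_j^\flat\big(A^\sharp+\tfrac raA\big)+\operatorname{tr}B_j^\sharp A\Big).$$
For any random variable $X$, $\mathbb E\psi(X)\le\psi(\|X\|_{L^2})$. By (14) and (15), the sum is therefore
$$O\big(\kappa\theta^2a/h+\sqrt\kappa\,(r+\operatorname{tr}A\Gamma_U)\big)=O(c_{U,k}).\qquad∎$$

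### C. Random Subsets of Indices

For $1\le u\le n$, we use the threshold
$$\theta_u=\frac{4\delta}{\max(u/n,\eta)}.$$

**Proposition 4.** *Let $u\ge16n\delta\ell$, let $U$ be a uniformly random $u$-subset of $[n]$, and take $\theta=\theta_u$. Then $\mathbb E\operatorname{tr}\Gamma_U\lesssim u\theta_u$.*

*Proof:* Put $p=u/n$, $\bar p=\max(p,\eta)$ and $C_U=A_0+\sum_{j\in U}A_j$. Let $\Pi_U$ be the spectral projector of $C_U$ on $(0,\bar p/4)$. Dropping the random terms from $G_U^{-1}$ gives
$$T^{-1/2}G_UT^{-1/2}\preceq C_U^{-1}\preceq\frac4{\bar p}I+\Pi_UC_U^{-1}.$$
The matrix $A_{U,j}$ has the same eigenvalues as $A_j^{1/2}T^{-1/2}G_UT^{-1/2}A_j^{1/2}$, which is therefore at most
$$\theta_uI+\frac4{\bar p}(A_j-\delta)_++A_j^{1/2}\Pi_UC_U^{-1}A_j^{1/2}.$$
Summing over $j\in U$ and using $\sum_{j\in U}A_j\preceq C_U$, we get
$$\operatorname{tr}\Gamma_U\le\frac4{\bar p}\sum_{j\in U}\operatorname{tr}(A_j-\delta)_++\operatorname{rank}\Pi_U.$$
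By (5), the first term has mean at most $u\theta_u$. If $p\le\eta$, then $\Pi_U=0$. If $p>\eta$, then $u\theta_u=4n\delta$, and it suffices to prove $\mathbb E\operatorname{rank}\Pi_U\lesssim n\delta$.

Let $b_j$ be independent Bernoulli variables of mean $p$, and let $\tilde U=\{j:b_j=1\}$. The rank of $\Pi_U$ is nonincreasing in $U$. Also $\mathbb P(|\tilde U|\le u)\ge1/2$, since an integer mean of a binomial law is a median. Hence
$$\mathbb E\operatorname{rank}\Pi_U\le2\,\mathbb E\operatorname{rank}\Pi_{\tilde U}.$$

With sums over $j\in[n]$, set
$$A_j^\flat=A_j-(A_j-\delta)_+,\quad \Sigma=\sum_jA_j^\flat,\quad \Sigma'=\sum_j(A_j-\delta)_+,\quad X=\sum_j(b_j-p)A_j^\flat.$$
By (3),
$$C_{\tilde U}\succeq pA_0+\sum_jb_jA_j^\flat=pI-p\Sigma'+X.$$
By (5), at most $4n\delta$ eigenvalues of $\Sigma'$ exceed $1/4$. The min–max principle gives $\operatorname{rank}\Pi_{\tilde U}\le4n\delta+n_-$, where $n_-$ counts the eigenvalues of $X$ below $-p/2$.

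We bound $n_-$ as in [21]. For $y\ge0$,
$$\log\mathbb E\exp(-(b_j-p)y)\le p(\exp(-y)-1+y)\le py^2/2.$$
Put $s=p/(8\delta)\ge2$ and $g(y)=\exp(y)-y-1\ge0$. Since $(A_j^\flat)^2\preceq\delta A_j^\flat$ and $\mathbb EX=0$, Lemma 4 yields
$$\mathbb E\operatorname{tr}g\Big(-\frac X{2\delta}\Big)\le\operatorname{tr}\big(\exp(s\Sigma)-I\big)\le n\exp(s).$$
The last step uses $0\preceq\Sigma\preceq I$ and $\operatorname{tr}\Sigma\le n$. Each eigenvalue counted by $n_-$ contributes at least $g(2s)\ge\frac12\exp(2s)$. Therefore $\mathbb En_-\le2n\exp(-s)$.

Finally, let $\eta'=\max(\eta,\delta)$. We have $p\ge\frac12(\eta'+16\delta\ell)$ and $\exp(-\ell)\le\eta'$. So
$$\exp(-s)\le\exp\Big(-\frac{\eta'}{16\delta}\Big)\exp(-\ell)\le\frac{16\delta}{\eta'}\,\eta'=16\delta.\qquad∎$$

### D. Summation

Remove the indices in a uniformly random order, independent of the $x_k$. This gives sets $[n]=U_n\supset\dots\supset U_0=\emptyset$ with $|U_u|=u$. Let $(h_u,\lambda_u)$ be given by (10) with $\theta=\theta_u$, and put
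$$V_u=\sum_{j\in U_u}\Phi_{h_u}(\xi_{U_u,j}),\qquad V_0=0.$$
Under Assumption 1, set $u_*=16\varepsilon$ and $\mathcal E=\varepsilon$. Under Assumption 2, set $u_*=16\varepsilon+n\omega$ and $\mathcal E=\varepsilon+n(\omega+\sqrt\delta)$.

We apply Proposition 3 to the step $U_u\to U_{u-1}$ for each integer $u$ with $u_*\le u\le n$, and call the resulting matrices $\Delta_u'$ and $\Delta_u''$. All sums over $u$ below have this range, which may be empty. The process stops at $u_0=\min(n,\lceil u_*\rceil-1)\le u_*$.

In this range $u/n\ge\delta$ and $\theta_u\le4n\delta/u$. Therefore
$$\sum_u\theta_u\le4n\delta\int_0^1\frac{dp}{\max(p,\eta,\delta)}=4n\delta\ell,\qquad \sum_u\sqrt{\theta_u}\le4n\sqrt\delta,$$
$$\sum_u\frac{\kappa\theta_u}u\lesssim\frac{\kappa n\delta}{u_*},\qquad \sum_u\frac{\sqrt{\theta_u}}u\lesssim\sqrt{\frac{n\delta}{u_*}},\qquad \sum_u\frac1u\le\frac n{u_*}.$$
In both cases it follows that
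$$\sum_u\lambda_u\lesssim\mathcal E,\qquad \sum_u\frac{\lambda_u}u\lesssim1,\qquad V_n=nh_n\lesssim\mathcal E.\tag{16}$$

Given the previous steps, the index $k$ removed from $U=U_u$ is uniform in $U$, and $x_k$ has its original law. Since $\sum_{j\in U}\operatorname{tr}A_{U,j}\le u+V_u$ and $\sum_{j\in U}A_{U,j}\preceq I$, Proposition 4 gives
$$\mathbb Ec_{U_u,k}\le\lambda_u\Big(2+\frac{\mathbb EV_u}u\Big)+\frac{2\kappa}u\,\mathbb E\operatorname{tr}\Gamma_{U_u}\lesssim\lambda_u\Big(1+\frac{\mathbb EV_u}u\Big).\tag{17}$$

The sequence $h_u$ is nonincreasing and $uh_u$ is nondecreasing. So, for $u\ge2$, changing $h_u$ to $h_{u-1}$ in the $u-1$ remaining terms costs at most $(u-1)(h_{u-1}-h_u)\le h_u\le\lambda_u$. By (11) and (17), for an absolute constant $C$,
$$\mathbb EV_{u-1}+\mathbb E\|\Delta_u'\|_1\le\Big(1+\frac{C\lambda_u}u\Big)\mathbb EV_u+C\lambda_u.$$
Iterating and using (16) and (17), we obtain
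$$\max_{u_0\le u\le n}\mathbb EV_u+\sum_u\mathbb E\|\Delta_u'\|_1+\sum_u\mathbb Ec_{U_u,k}\lesssim\mathcal E.\tag{18}$$

The last indices, $U=U_{u_0}$, are replaced all at once. Let $H=(S+\sum_{i\notin U}x_ix_i^H)^{-1}$. Then $H\succeq G_U$, $H\succeq G$ and $S\preceq H^{-1}$. Consequently,
$$\|S^{1/2}(H-G_U)S^{1/2}\|_1\le\operatorname{tr}H^{-1}(H-G_U)=\sum_{j\in U}\operatorname{tr}A_{U,j}\le u_0+V_{u_0},$$
$$\|S^{1/2}(H-G)S^{1/2}\|_1\le\operatorname{tr}H^{-1}(H-G)=\sum_{j\in U}x_j^HGx_j\le u_0.$$

Since $u_0\lesssim\mathcal E$, we have shown that
$$D=D'+\sum_u\Delta_u'',\qquad \mathbb E\|D'\|_1\lesssim\mathcal E,$$
where the $\Delta_u''$ are martingale differences. Hence $\|\mathbb ED\|_1\lesssim\mathcal E$ in both cases.

Under Assumption 1, let $Q$ be Hermitian with $\|Q\|\le1$. Orthogonality of martingale differences, Proposition 3 and (18) give $\mathbb E(\sum_u\operatorname{tr}Q\Delta_u'')^2\lesssim\varepsilon$. Thus $\mathbb E|\operatorname{tr}QD|\lesssim\varepsilon+\sqrt\varepsilon$. A general $Q$ is split into its Hermitian and skew-Hermitian parts. ∎

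## Appendix II. Proof of Theorem 2

We first approximate a single weighted sum in relative error. Its derivatives give the power normalization and the interference. ZF is treated last, so $\alpha>0$ in Parts A–D.

Constants now depend on $L$ only, and $X\sim Y$ means $X/Y\to1$ in probability. Since (4) and (6) are invariant under scaling of the powers, we take $p_j\asymp1$. Put
$$\nu=1-K/M+\sqrt\alpha,$$
so that $M\nu/\log M\to\infty$. By Lemma 2, Assumption 1 holds with $\kappa\lesssim1$.

### A. Orders of Magnitude

Let $\frac\alpha2I\preceq S\preceq2\alpha I$ and $\bar e=M^{-1}\operatorname{tr}T$. Then $e_j\asymp\bar e$, and $\bar e\gtrsim1$ because $\|T^{-1}\|\lesssim1$. Hence $t_j\asymp1/\bar e$. The condition number of $T$ is bounded, so $T\asymp\bar eI$.

The trace of (3) reads $\operatorname{tr}ST=M-K+\sum_jt_j$. Thus $y=\alpha\bar e$ satisfies $y\asymp1-K/M+\alpha/y$, which forces $y\asymp\nu$. In summary,
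$$e_j\asymp\nu/\alpha,\qquad t_j\asymp\alpha/\nu,\qquad T\asymp(\nu/\alpha)I,\qquad A_j\asymp I/M.\tag{19}$$
In particular $\delta\asymp1/M$, and Theorem 1(i) gives, for deterministic $Q$,
$$\mathbb E|\operatorname{tr}Q(G-T)|\lesssim\|Q\|\,\frac{\log M}\alpha.\tag{20}$$

Next let $\Xi\in\{I,\Theta_k\}$ and $\phi_j=\partial_s\log t_j(\alpha(I+s\Xi))|_{s=0}$. Differentiating (2) at $S=\alpha I$ gives
$$\phi_j=b_j^\Xi+\sum_{i=1}^K\operatorname{tr}(A_jA_i)\,\phi_i,\qquad b_j^\Xi=\alpha t_j\operatorname{tr}R_jT\Xi T\asymp\nu.\tag{21}$$
By (3), the nonnegative matrix $(\operatorname{tr}A_jA_i)_{j,i\in[K]}$ has row sums $1-t_j-b_j^I<1$. The implicit function theorem therefore justifies the differentiation. Evaluating (21) at the smallest and the largest $\phi_j$ shows that
$$\min_i\frac{b_i^\Xi}{t_i+b_i^I}\le\phi_j\le\max_i\frac{b_i^\Xi}{t_i+b_i^I}.$$
Since $t_i\asymp\alpha/\nu\le\nu$, we conclude that
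$$\phi_j\asymp1,\qquad \big|\partial_\alpha\log\big(t_j(\alpha I)/\alpha\big)\big|\lesssim\nu^{-2}.\tag{22}$$
The second derivative bound uses $0\le1-\phi_j\lesssim\alpha/\nu^2$ for $\Xi=I$.

### B. Deterministic Equivalent for a Weighted Sum

Keep $\frac\alpha2I\preceq S\preceq2\alpha I$. For an index set $\mathcal J$, write $G^{\mathcal J}=(S+\sum_{i\in\mathcal J}x_ix_i^H)^{-1}$. Let $\mathcal I$ be $[K]$ or $[K]\setminus\{k\}$, and for $j\in\mathcal I$ put
$$\hat e_j=x_j^HG^{\mathcal I\setminus\{j\}}x_j,\qquad \tilde e_j=\operatorname{tr}R_jG^{\mathcal I\setminus\{j\}}.$$
We claim that, for any deterministic weights $p_j\asymp1$,
$$f:=\sum_{j\in\mathcal I}\frac{p_j}{1+\hat e_j}\ \sim\ f^\circ:=\sum_{j\in\mathcal I}p_jt_j\asymp\frac{M\alpha}\nu.\tag{23}$$

The matrix $G^{\mathcal I\setminus\{j\}}-G$ is positive semidefinite, with rank at most two and norm at most $2/\alpha$. By (19), (20) and Assumption 1,
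$$\mathbb E|\tilde e_j-e_j|\lesssim e_j\frac{\log M}{M\nu},\qquad \mathbb E(\hat e_j-\tilde e_j)^2\lesssim\frac{\mathbb E\tilde e_j}{M\alpha}\lesssim\frac{e_j^2}{M\nu}.\tag{24}$$
Hence $\max_j\mathbb E|\hat e_j/e_j-1|\to0$.

By (20), $\operatorname{tr}G\ge\frac12\operatorname{tr}T$ with probability tending to one. On this event, $\tilde e_j\ge c_0e_j$ for all $j$, with a constant $c_0>0$. Condition on all vectors but $x_j$, and apply Lemma 3 to
$$B=\frac\alpha{2L}\Theta_j^{1/2}G^{\mathcal I\setminus\{j\}}\Theta_j^{1/2}\preceq I,\qquad \operatorname{tr}B=\frac{M\alpha\tilde e_j}{2L}.$$
For suitable $c_1,c_2>0$, this gives
$$\mathbb P(\hat e_j\le c_1e_j,\ \tilde e_j\ge c_0e_j)\lesssim\exp(-c_2M\nu).$$
By (7) and a union bound, $\hat e_j\ge c_1e_j$ for all $j$ with probability tending to one. On that event,
$$\big|(1+\hat e_j)^{-1}-t_j\big|\lesssim t_j\,|\hat e_j/e_j-1|.$$
Markov's inequality now proves (23).

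### C. Deterministic Equivalents for the Derivatives

Take $S=\alpha(I+s\Xi)$ with $|s|\le1/(2L)$, and view $f$ and $f^\circ$ as functions of $s$. Since $(1+\hat e_j)^{-1}=1-x_j^HG^{\mathcal I}x_j$,
$$f'=\alpha\operatorname{tr}\Xi W^{\mathcal I},\qquad W^{\mathcal I}=\sum_{j\in\mathcal I}p_jG^{\mathcal I}x_jx_j^HG^{\mathcal I},\qquad |f''|\le4Lf'.$$
The function $f^\circ$ is concave by Lemma 1. So $(f^\circ)'(0)$ lies between its difference quotients on $[0,s]$ and $[-s,0]$. Applying (23) at $0$ and $\pm s$, for fixed $s>0$, gives
$$\exp(-4Ls)f'(0)-o_P(f^\circ(0))\le(f^\circ)'(0)\le\exp(4Ls)f'(0)+o_P(f^\circ(0)).$$
By (22), $(f^\circ)'(0)\asymp f^\circ(0)$. As $s$ is arbitrarily small, $f'(0)\sim(f^\circ)'(0)$.

From now on $S=\alpha I$ and $W=W^{[K]\setminus\{k\}}$. The choices $(\mathcal I,\Xi)=([K],I)$ and $([K]\setminus\{k\},\Theta_k)$ yield
$$\Psi\sim\Psi^\circ,\qquad \operatorname{tr}R_kW\sim\Upsilon_k^\circ\asymp1/\nu.\tag{25}$$

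We also need
$$\|W\|=o_P(M/\nu).\tag{26}$$
Let $\lambda_i$ be the eigenvalues of the Gram matrix $(x_i^Hx_j)_{i,j\ne k}$, and put $\Lambda(\alpha)=\sum_i(\lambda_i+\alpha)^{-1}$. By the Schur complement formula, $\alpha\Lambda(\alpha)$ is the sum $f$ in (23) with unit weights. Hence $\Lambda(\alpha)\sim\sum_{j\ne k}t_j/\alpha\asymp M/\nu$.

The same holds at $\alpha'=\alpha+\nu^2(M\nu)^{-1/2}$, which satisfies the hypotheses with $2L$ in place of $L$ for large $M$. By (22), the deterministic sums at $\alpha$ and $\alpha'$ have ratio tending to one. Every term of $\Lambda(\alpha)-\Lambda(\alpha')$ is nonnegative, so
$$\max_i\frac1{\lambda_i+\alpha}\le\frac1{\alpha'}+\Lambda(\alpha)-\Lambda(\alpha')=o_P(M/\nu).$$
Since $\|W\|\lesssim\max_i\lambda_i/(\lambda_i+\alpha)^2$, this proves (26).

### D. Signal and Interference Powers

Write $\tau=\tau_k$, $\bar\tau=\sqrt{1-\tau^2}$, $G_{[k]}=G^{[K]\setminus\{k\}}$ and $\tilde x=\Theta_k^{1/2}(\tau z_k-\bar\tau q_k)$. Then $h=\bar\tau x_k+\tau\tilde x$ in (4).

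Let $B\succeq0$ be independent of $(z_k,q_k)$. Expanding in $z_k$ and $q_k$ and using Lemma 2, each of
$$x_k^HBx_k-\operatorname{tr}R_kB,\qquad \tilde x^HB\tilde x-\operatorname{tr}R_kB,\qquad x_k^HB\tilde x$$
has conditional second moment $O(M^{-1}\|B\|\operatorname{tr}R_kB)$. All three are thus $o_P(\operatorname{tr}R_kB)$ for $B=G_{[k]}$, by (19) and (24), and for $B=W$, by (25) and (26).

Let $\hat e_k=x_k^HG_{[k]}x_k\sim e_k$ and $\chi=x_k^HG_{[k]}\tilde x=o_P(e_k)$. The Sherman–Morrison formula gives
$$x_k^HGh=\frac{\bar\tau\hat e_k+\tau\chi}{1+\hat e_k}\sim\bar\tau(1-t_k),$$
where we used $\bar\tau\gtrsim1$. It also gives
$$Gh=G_{[k]}(\tau\tilde x+\beta x_k),\qquad \beta=\frac{\bar\tau-\tau\chi}{1+\hat e_k}=\bar\tau t_k+o_P(\bar\tau t_k+\tau).$$
The interference power is therefore
$$\sum_{j\ne k}p_j|h^HGx_j|^2=(\tau\tilde x+\beta x_k)^HW(\tau\tilde x+\beta x_k)\sim(\tau^2+\bar\tau^2t_k^2)\,\Upsilon_k^\circ.$$
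Together with $\Psi\sim\Psi^\circ$, each of the three nonnegative terms in (4) is equivalent to its counterpart in (6). Hence $\gamma_k\sim\gamma_k^\circ$, whatever $\rho$.

### E. Zero-Forcing

Now $\nu=1-K/M>0$. Apply (23) with $\mathcal I=[K]$, unit weights and regularization $\nu/M^2$. Then $f=O_P(1/M)$, while a zero eigenvalue of the Gram matrix would contribute $1$ to $f$. So the $\hat h_j$ are linearly independent with probability tending to one.

Fix $M$ and let $\alpha\downarrow0$. By Lemma 1 and (19), each $t_j/\alpha$ has a finite positive limit. Hence $\alpha T$, $A_j$ and $b_j^\Xi$ converge. The row sums in (21) stay bounded away from one, so the $\phi_j$ converge too. Thus $\gamma_k^\circ(\alpha)$ has a finite positive limit $\gamma_k^\circ(0)$. On the event of linear independence, $\gamma_k(\alpha)\to\gamma_k(0)$.

We can therefore choose deterministic $\alpha_M>0$ so small that $\gamma_k^\circ(\alpha_M)/\gamma_k^\circ(0)\to1$ and $\gamma_k(\alpha_M)-\gamma_k(0)=o_P(\gamma_k^\circ(0))$. Part D applies to $\alpha_M$ and gives $\gamma_k(0)\sim\gamma_k^\circ(0)$. ∎

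## Appendix III. Auxiliary Lemmas

**Lemma 1.** *The system (2) has a unique positive solution. Each $t_k(S)$ is nondecreasing and concave in $S$, and $t_k(cS)/c$ is nonincreasing in $c>0$. If $S\preceq S'\preceq2S$, then $\delta(S')\le2\delta(S)$.*

*Proof:* Existence and uniqueness follow the standard interference argument [23], which is also invoked in [1]. For $B\succ0$,
$$\frac1{1+\operatorname{tr}R_kB^{-1}}=\min_{X\in\mathbb C^{N\times N}}\Big\{|1-\operatorname{tr}X^HR_k^{1/2}|^2+\operatorname{tr}X^HBX\Big\}.$$
The left side is thus concave and nondecreasing in $B$. Let $\mathcal F_k(t)$ be its value at $B=S+\sum_jt_jR_j$. The iterates of $\mathcal F$ from $(1,\dots,1)$ decrease and are bounded below by $\mathcal F(0)>0$. They converge to a positive fixed point. By induction, they are concave and nondecreasing in $S$, and so is their limit.

For $c>1$, we have $\mathcal F(ct)<c\mathcal F(t)$ in every coordinate. If $t,t'$ are positive fixed points and $c=\max_kt_k'/t_k>1$, then $t'\le\mathcal F(ct)<ct$, a contradiction. This proves uniqueness.

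The function $c\mapsto t_k(cS)$ is positive and concave on $(0,\infty)$, so $t_k(cS)/c$ is nonincreasing. If $S\preceq S'\preceq2S$, it follows that $t_k(S)\le t_k(S')\le2t_k(S)$ and $T(S')\preceq T(S)$. The last claim follows because $A_k$ has the eigenvalues of $t_kR_k^{1/2}TR_k^{1/2}$. ∎

**Lemma 2.** *Let $y$ have independent centered entries of unit variance.*

*(a) If $\mathbb E|y_i|^4\le\mu_4$ for all $i$, then $y$ satisfies Assumption 1 with $\kappa=2\mu_4+4$.*

*(b) If $\mathbb E|y_i|^21_{\{|y_i|>b\}}\le\omega/3$ for all $i$, then $y$ satisfies Assumption 2 with $\kappa=(b+2)^2/\omega$.*

*Proof:* This is a standard computation. Write
$$y^HBy-\operatorname{tr}B=\sum_iB_{ii}(|y_i|^2-1)+\sum_{i<j}2\operatorname{Re}(B_{ij}\bar y_iy_j).$$
The second sum has uncorrelated terms and second moment at most $2\|B\|_F^2$. In (a), the first sum has second moment at most $\mu_4\|B\|_F^2$.

In (b), split $|y_i|^2$ according to whether $|y_i|\le b$, and center both parts. For $B\succeq0$, the total first absolute moment is at most $\frac{2\omega}3\operatorname{tr}B+(b+2)\|B\|_F$. Conclude with $\|B\|_F^2\le\|B\|\operatorname{tr}B$ and the arithmetic–geometric mean inequality. ∎

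**Lemma 3.** *Let $y$ be as in Lemma 2(a). There are $c,C>0$, depending only on $\mu_4$, such that for $0\preceq B\preceq I$,*
$$\mathbb P(y^HBy\le c\operatorname{tr}B)\le C\exp(-c\operatorname{tr}B).$$

*Proof:* We use the characteristic function method for small-ball probabilities [24]. Let $g\sim\mathcal{CN}(0,B)$, and let $d=y-y'$, where $y'$ is an independent copy of $y$. Define $F(g)\ge0$ by
$$F(g)^2=\sum_i\mathbb E_d\sin^2(\operatorname{Re}\bar g_id_i).$$
Since $|\mathbb E_y\exp(2\mathrm i\operatorname{Re}\bar g_iy_i)|^2=1-2\mathbb E_d\sin^2(\operatorname{Re}\bar g_id_i)$,
$$\mathbb E\exp(-y^HBy)=\mathbb E_g\mathbb E_y\exp(2\mathrm i\operatorname{Re}g^Hy)\le\mathbb E\exp(-F(g)^2).$$
By concavity, $B_{ii}\le1$ and the Paley–Zygmund inequality,
$$\mathbb EF^2=\frac12\sum_i\mathbb E\big(1-\exp(-B_{ii}|d_i|^2)\big)\ge\frac12\sum_iB_{ii}\,\mathbb E\big(1-\exp(-|d_i|^2)\big)\ge c'\operatorname{tr}B.$$
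The function $F$ is $\sqrt2$-Lipschitz and $\|B\|\le1$. Gaussian concentration gives
$$\mathbb P(F^2\le\tfrac14\mathbb EF^2)\le C'\exp(-c''\mathbb EF^2).$$
Hence $\mathbb E\exp(-y^HBy)\le C\exp(-2c\operatorname{tr}B)$ for suitable $c,C>0$. Markov's inequality finishes the proof. ∎

**Lemma 4** ([20, Lemma 3.4])**.** *For independent bounded Hermitian random matrices $X_j$,*
$$\mathbb E\operatorname{tr}\exp\Big(\sum_jX_j\Big)\le\operatorname{tr}\exp\Big(\sum_j\log\mathbb E\exp X_j\Big).$$

## References

[1] S. Wagner, R. Couillet, M. Debbah, and D. T. M. Slock, "Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:0906.3682.

[2] J. W. Silverstein and Z. D. Bai, "On the empirical distribution of eigenvalues of a class of large dimensional random matrices," *J. Multivariate Anal.*, vol. 54, 1995.

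[3] W. Hachem, P. Loubaton, and J. Najim, "Deterministic equivalents for certain functionals of large random matrices," *Ann. Appl. Probab.*, vol. 17, 2007.

[4] Y. Yin, "On singular value distribution of large dimensional data matrices whose columns have different correlations," arXiv:1802.01245.

[5] T. Mei, C. Wang, and J. Yao, "On singular values of data matrices with general independent columns," arXiv:2108.06677.

[6] Z. D. Bai and W. Zhou, "Large sample covariance matrices without independence structures in columns," *Statist. Sinica*, vol. 18, 2008.

[7] P. Yaskov, "Necessary and sufficient conditions for the Marchenko–Pastur theorem," *Electron. Commun. Probab.*, vol. 21, 2016.

[8] A. Kammoun and M.-S. Alouini, "No eigenvalues outside the limiting support of generally correlated Gaussian matrices," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[9] Z. Zhuang, X. Zhang, D. Xu, and S. Song, "No eigenvalues outside the limiting support of generally correlated and noncentral sample covariance matrices," arXiv:2507.03356.

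[10] C. Louart, "Resolvent convergence under heterogeneous second-moment profiles and quadratic-form control," arXiv:2109.02644, 2026 version.

[11] C. Cheng and A. Montanari, "Dimension free ridge regression," *Ann. Statist.*, vol. 52, 2024.

[12] T. Misiakiewicz and B. Saeed, "A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator," arXiv:2403.08938.

[13] M. Dereziński, F. Liang, Z. Liao, and M. W. Mahoney, "Precise expressions for random projections: Low-rank approximation and randomized Newton," arXiv:2006.10653.

[14] C. Cacciapuoti, A. Maltsev, and B. Schlein, "Local Marchenko–Pastur law at the hard edge of sample covariance matrices," arXiv:1206.1730.

[15] O. Ajanki, L. Erdős, and T. Krüger, "Local semicircle law with imprimitive variance matrix," *Electron. Commun. Probab.*, vol. 19, 2014.

[16] J. Alt, L. Erdős, and T. Krüger, "Local law for random Gram matrices," *Electron. J. Probab.*, vol. 22, 2017.

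[17] R. Ma and T. Misiakiewicz, "The anisotropic local law for sample covariance matrices under quadratic-form concentration," arXiv:2609.09440.

[18] P. von Soosten and S. Warzel, "Random characteristics for Wigner matrices," *Electron. Commun. Probab.*, vol. 24, 2019.

[19] L. Gurvits and A. Samorodnitsky, "A deterministic algorithm for approximating the mixed discriminant and mixed volume, and a combinatorial corollary," *Discrete Comput. Geom.*, vol. 27, 2002.

[20] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.

[21] S. Minsker, "On some extensions of Bernstein's inequality for self-adjoint operators," *Statist. Probab. Lett.*, vol. 127, 2017.

[22] P. J. Forrester, "The spectrum edge of random matrix ensembles," *Nucl. Phys. B*, vol. 402, 1993.

[23] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE J. Sel. Areas Commun.*, vol. 13, 1995.

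[24] G. Halász, "Estimates for the concentration function of combinatorial number theory and probability," *Period. Math. Hungar.*, vol. 8, 1977.
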